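\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\td}{td}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf An Elementary Proof of the Rank Formula for Body-Pin Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body-pin graph models a collection of rigid bodies joined in pairs at
points. Jackson, Jord\'an and Vill\'anyi recently obtained a min-max formula
for the rank of such a graph in the $C_2^1$-cofactor matroid. Their proof
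combines a theory of rank contributions with the characterisation of this
matroid by Clinch, Jackson and Tanigawa. We give a short proof which starts
from the definition of the cofactor matrix and uses neither of these tools.
We replace each pin by its dual line, and then delete either a double pin or
a body with at most three pins. In a separate section we show that the same
induction, with more work at one step, proves the formula for the
3-dimensional rigidity matroid.
\end{abstract}

\section{Introduction}

The rank function of the generic rigidity matroid $\cR_d$ is well understood
for $d\leq 2$, see \cite{LY}, but no combinatorial description is known for
$d=3$. Whiteley \cite{Wlong} conjectured that $\cR_3$ coincides with the
$C_2^1$-cofactor matroid $\cC_2^1$ of spline theory. We shall be concerned
with the rank functions $r_3$ and $r_2^1$ of these matroids on graphs built
from rigid bodies and pins.

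Let $H=(W,E)$ be a loopless multigraph. A {\em body-pin graph} $G_H$ of $H$
is a union of complete graphs $B_w$, $w\in W$, called {\em bodies}, where
$B_w$ has at least $d_H(w)+4$ vertices. Each edge $uw$ of $H$ has its own
{\em pin}, a vertex which lies in $B_u$ and $B_w$ and in no other body. Every
other vertex of $G_H$ lies in just one body. Put
$$\ell(0)=0,\qquad \ell(1)=3,\qquad \ell(2)=5,\qquad \ell(n)=6
\mbox{ for $n\geq 3$.}$$
For a partition $\cP=\{P_1,\dots,P_t\}$ of $W$, let $d_H(P_i,P_j)$ count the
edges joining $P_i$ to $P_j$, and let
$$\val_H(\cP)=6(t-1)-\sum_{1\leq i<j\leq t}\ell\big(d_H(P_i,P_j)\big).$$
We write $\dof_2^1(G)=3|V(G)|-6-r_2^1(G)$, and call $G$
{\em $\cC_2^1$-rigid} when this number is zero. We define $\dof_3(G)$
from $r_3$ in the same way.

Jackson and Jord\'an, and independently Tanigawa, conjectured that $G_H$ is
rigid in $\R^3$ exactly when no partition has positive value, see
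\cite[Conjecture 5]{KT}. In their study of clique covered graphs, Jackson,
Jord\'an and Vill\'anyi established the cofactor version of this conjecture,
in the following stronger form.

\begin{theorem}\cite[Theorems 7.7 and 7.8]{JJV}\label{thm:main}
For every multigraph $H=(W,E)$ and every body-pin graph $G_H$ of $H$,
$$\dof_2^1(G_H)=\max_{\cP}\,\val_H(\cP),$$
where $\cP$ ranges over the partitions of $W$. In particular, $G_H$ is
$\cC_2^1$-rigid if and only if $\val_H(\cP)\leq 0$ for all $\cP$.
\end{theorem}

The proof in \cite{JJV} starts from the cofactor analogue of the Dress
conjecture, proved by Clinch, Jackson and Tanigawa \cite{CJT2} on the basis
of their solution to Whiteley's maximality conjecture \cite{CJT1}. This is
converted into a formula for the rank contribution of a vertex, that is, the
expected increase in rank it causes in a random vertex ordering. A
discharging argument then compensates for the pins whose contribution is too
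small. Coning, the Lov\'asz--Yemini rank formula, Tay's body-hinge theorem
and Nash-Williams' forest theorem are used along the way.

Our main purpose is to prove Theorem \ref{thm:main} using only linear
algebra. We represent each pin by a line in the plane, and the motion of each
body by a quadratic polynomial. As in \cite{JJV}, we merge bodies which
cannot move relative to each other. Two observations then finish the proof.
The first is that a double pin removes exactly five degrees of freedom,
because products of two linear polynomials span the space of quadratics. When
there are no double pins, some body has at most three pins. The second
observation is that the corners of a triangle with generic sides are
themselves generic points. A body with three pins therefore acts on its
neighbours like three unrelated generic bars, and it is easy to see that such
bars are independent.

Several of the ingredients are familiar. Polynomial descriptions of cofactor
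matroids go back to their origin in spline theory \cite{Bil,Wlong}, see also
\cite{CS}, and our motions are generalized splines in the sense of
\cite{GPT}. Lemma \ref{lem:interp} is a small case of interpolation at the
crossing points of lines, cf.\ \cite{CY}. That a generic bar between two
relatively mobile bodies removes a degree of freedom is a standard fact about
body-bar frameworks \cite{Tay,WW}. We prove what we need of these facts.

The method also gives the formula for $\cR_3$, and hence the conjecture
itself.

\begin{theorem}\label{thm:R3}
For every multigraph $H$ and every body-pin graph $G_H$ of $H$, we have
$\dof_3(G_H)=\max_{\cP}\val_H(\cP)$.
\end{theorem}

We claim no priority for Theorem \ref{thm:R3}. We recall an announcement of
the conjecture's solution in a 2026 manuscript, we believe by D.~Zheng, but
have not been able to consult it or confirm the reference. The starting point
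of our Claim \ref{claim:count}, a dimension count which exploits the
quadratic equation satisfied by the relative twist at a pin, is an idea we
associate with that work.

The paper is organised as follows. In Section 2 we describe the kernel of the
cofactor matrix of a body-pin graph. Theorem \ref{thm:main} is proved in
Section 3. Section 4, which is not needed for that proof, deals with $\cR_3$.
Section 5 contains some final comments.

\section{Preliminaries}

A collection of points is {\em generic} if their coordinates are
algebraically independent over $\Q$. A subspace of $\R^n$ is {\em defined
over} a subfield $\F$ of $\R$ if it is the solution set of linear equations
with coefficients in $\F$ or, equivalently, if it has a basis in $\F^n$. We
denote by $\Pi$ the 6-dimensional space of real polynomials in $s,t$ of
degree at most two, and use the coefficients of a polynomial as its
coordinates.

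\subsection{The cofactor matroid and dual lines}

Let $G$ be a graph, and choose generic points $(a_v,b_v)\in\R^2$ for
$v\in V(G)$. The {\em cofactor matrix} $C(G)$ has three columns for each
vertex and a row for each edge. The row of $uv$ contains
$$\big((a_u-a_v)^2,\ (a_u-a_v)(b_u-b_v),\ (b_u-b_v)^2\big)$$
in the columns of $u$, the negative of this vector in the columns of $v$, and
zeros elsewhere. By definition, $r_2^1(G)$ is the rank of $C(G)$.

Let $L_v$ be the line $t=a_vs-b_v$ in the $(s,t)$-plane. Lines which arise in
this way from generic points will also be called {\em generic}. No two of
them are parallel and no three are concurrent. We identify a vector
$(x_0,x_1,x_2)$, indexed by the columns of $v$, with the {\em quadratic
function} $g_v=x_0+x_1s+x_2s^2$ on $L_v$. The lines $L_u$ and $L_v$ cross
where $s$ equals $\sigma=(b_u-b_v)/(a_u-a_v)$, and the vector displayed above
is a non-zero multiple of $(1,\sigma,\sigma^2)$. Hence
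\begin{equation}\label{eq:kernel}
\ker C(G)=\big\{(g_v)_{v\in V(G)}:\ g_u \mbox{ and } g_v
\mbox{ agree at } L_u\cap L_v \mbox{ for all } uv\in E(G)\big\}.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $L_1,\dots,L_n$ be generic lines, $n\geq 0$.\\
(a) The polynomials in $\Pi$ which vanish on all $n$ lines form a subspace of
codimension $\ell(n)$.\\
(b) Let $g_i$ be a quadratic function on $L_i$ for each $i$, and suppose that
$g_i$ and $g_j$ agree at $L_i\cap L_j$ for all $i<j$. Then some $f\in\Pi$
restricts to $g_i$ on $L_i$ for every $i$.
\end{lemma}

\begin{proof}
A polynomial vanishes on the lines if and only if it is divisible by the
product of their $n$ equations. The subspace in (a) therefore has dimension
$6,3,1$ for $n=0,1,2$, and is zero for $n\geq 3$.

For (b), imagine choosing $g_1,g_2,\dots$ in turn. The values of $g_i$ are
prescribed at $i-1$ distinct points, which leaves at most $3,2,1,0,0,\dots$
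free parameters. So the families $(g_i)$ satisfying the hypothesis form a
space of dimension at most $\ell(n)$. Those which come from $\Pi$ form a
subspace of dimension $\ell(n)$ by (a), and the two spaces are equal.
\end{proof}

\subsection{Motions of multigraphs}

Let $H=(W,E)$ be a multigraph whose edges are labelled by generic lines
$L_e$, $e\in E$. A {\em motion} of $H$ is a family $f=(f_w)_{w\in W}$ of
polynomials in $\Pi$ such that $f_u-f_w$ vanishes on $L_e$ for every edge
$e=uw$. Let $M(H)$ be the space of motions and put $m(H)=\dim M(H)$. This
space is defined over the field $\F(H)$ generated by the coefficients of the
lines $L_e$. Constant families are motions, so $m(H)\geq 6$.

\begin{lemma}\label{lem:translate}
If each edge of $H$ is labelled by the line of its pin in $G_H$, then
$\dof_2^1(G_H)=m(H)-6$.
\end{lemma}

\begin{proof}
Each body is a complete graph on at least three vertices. By
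(\ref{eq:kernel}) and Lemma \ref{lem:interp}, a vector in $\ker C(G_H)$ is
given on the vertices of $B_w$ by the restrictions of a unique $f_w\in\Pi$.
Conversely, a family $(f_w)$ defines a vector in the kernel precisely when the
two bodies at each pin induce the same function on its line. Thus
$m(H)=\dim\ker C(G_H)=3|V(G_H)|-r_2^1(G_H)$.
\end{proof}

\section{\boldmath $\cC_2^1$-rigidity of body-pin graphs}\label{sec:cof}

All multigraphs in this section are labelled by generic lines. For a
partition $\cP$ of $W$, we obtain $H/\cP$ by shrinking each part to a vertex
and discarding loops. Edges keep their labels in $H/\cP$ and in subgraphs of
$H$. Let $c(H)$ be the sum of $\ell(d_H(u,w))$ over all unordered pairs of
distinct vertices $u,w$, so that $\val_H(\cP)+6=6|\cP|-c(H/\cP)$. We begin
with the easy inequality, cf.\ \cite[Lemma 7.9]{JJV}.

\begin{lemma}\label{lem:lower}
Every partition $\cP$ of $W$ satisfies
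$m(H)\geq m(H/\cP)\geq 6|\cP|-c(H/\cP)$.
\end{lemma}

\begin{proof}
The motions of $H/\cP$ correspond to the motions of $H$ which are constant on
each part. By Lemma \ref{lem:interp}(a), a class of $n$ parallel edges of
$H/\cP$ imposes $\ell(n)$ linear conditions.
\end{proof}

We say that $u,w\in W$ are {\em locked} in $H$ if $f_u=f_w$ for all
$f\in M(H)$. This is an equivalence relation, and we denote the partition
into its classes by $\cP_H$. We call $H$ {\em separated} if no two distinct
vertices are locked. Since motions restrict to motions, every subgraph of a
separated multigraph is separated. Since every motion of $H$ is constant on
the parts of $\cP_H$,
\begin{equation}\label{eq:quotient}
H/\cP_H \mbox{ is separated and } m(H/\cP_H)=m(H).
\end{equation}

\begin{lemma}\label{lem:key}
If $H=(W,E)$ is separated, then $m(H)=6|W|-c(H)$.
\end{lemma}

\begin{proof}
We use induction on $|W|+|E|$. The statement is clear when $E=\emptyset$, so
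assume that $E\neq\emptyset$.

\medskip
\noindent{\bf Case 1.} Two vertices $u,w$ are joined by $n\geq 2$ edges.

Some motion $f$ has $f_u\neq f_w$. As $f_u-f_w$ vanishes on $n$ lines, we
have $n=2$, and $f_u-f_w$ is a non-zero multiple of the product of their
equations,
$$h=(t-as+b)(t-a's+b').$$
Delete both edges to obtain $H'$, and define $\varphi:M(H')\to\Pi$ by
$\varphi(f)=f_u-f_w$. The image of $\varphi$ is defined over $\F(H')$ and
contains $h$. Up to sign, the six coefficients of $h$ are
$$1,\quad a+a',\quad b+b',\quad aa',\quad ab'+a'b,\quad bb'.$$
These are linearly independent over $\F(H')$, so $h$ lies in no proper
subspace defined over this field. Hence $\varphi$ is surjective. Since
$M(H)=\varphi^{-1}(\R h)$, we get $m(H)=m(H')-5$. We also have
$c(H)=c(H')+5$, and the result follows by induction.

\medskip
\noindent{\bf Case 2.} $H$ is a simple graph.

For any edge $e$, induction gives $6\leq m(H-e)=6|W|-3(|E|-1)$. Thus
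$|E|<2|W|$, and $H$ has a vertex $v$ of degree $k\leq 3$. Let
$u_1,\dots,u_k$ be its neighbours, let $L_i$ be the line of $vu_i$, and let
$q_{ij}$ be the point where $L_i$ and $L_j$ cross.

The coordinates of the points $q_{ij}$, $i<j$, are algebraically independent
over $\F(H-v)$. Indeed, when $k=3$ each line is determined by the two points
on it, so the six algebraically independent coefficients of the lines are
rational functions of the six coordinates of the points. The case $k=2$
follows by adding a third generic line, and for $k\leq 1$ there are no
points.

By Lemma \ref{lem:interp}(b), a motion $f$ of $H-v$ extends to a motion of
$H$ if and only if
\begin{equation}\label{eq:bars}
f_{u_i}(q_{ij})=f_{u_j}(q_{ij})\qquad\mbox{for all } 1\leq i<j\leq k.
\end{equation}
By Lemma \ref{lem:interp}(a), its extensions then form an affine space of
dimension $6-\ell(k)$.

We show that the $\binom k2$ equations (\ref{eq:bars}) are linearly
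independent on $M(H-v)$. If not, then one of them, say the one for $q_{12}$,
holds throughout the subspace $U$ of $M(H-v)$ cut out by the others. This
subspace has a basis over the field $\F'$ obtained from $\F(H-v)$ by
adjoining the coordinates of the other points $q_{ij}$. For each $f$ in this
basis, the polynomial $f_{u_1}-f_{u_2}$ has coefficients in $\F'$ and
vanishes at $q_{12}$, whose coordinates are algebraically independent over
$\F'$. So it is the zero polynomial, and $f_{u_1}=f_{u_2}$ for all $f\in U$.
But every motion of $H$ restricts to an element of $U$. Hence $u_1$ and $u_2$
are locked in $H$, a contradiction.

Since $\binom k2+\ell(k)=3k$ for $0\leq k\leq 3$, we conclude by induction
that
\begin{equation*}
m(H)=m(H-v)-\tbinom k2+6-\ell(k)=m(H-v)+6-3k=6|W|-c(H).\qedhere
\end{equation*}
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}
Lemmas \ref{lem:translate} and \ref{lem:lower} give
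$\dof_2^1(G_H)=m(H)-6\geq\val_H(\cP)$ for every partition $\cP$. By
(\ref{eq:quotient}) and Lemma \ref{lem:key}, equality holds for $\cP=\cP_H$.
The rigidity criterion follows because $\val_H(\{W\})=0$.
\qed

\section{\boldmath Rigidity of body-pin graphs in $\R^3$}

We now turn to Theorem \ref{thm:R3}. The three sides of a triangle in $\R^3$
are not generic lines, so Case 2 above needs a new argument. To make the
induction work we allow a second kind of joint, the projective dual of a pin.

\subsection{Twists and signed multigraphs}

Let $T=\R^3\times\R^3$. It is well known that the infinitesimal motions of a
generic complete framework on at least three vertices correspond bijectively
to the {\em twists} $(\omega,\tau)\in T$, the velocity at a point $p$ being
$\omega\times p+\tau$; see, e.g., \cite{WW}. Put
$$Q(\omega,\tau)=\omega\cdot\tau,\qquad
N^+(p)=\{(\omega,p\times\omega):\omega\in\R^3\},\qquad
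N^-(p)=\{(p\times\tau,\tau):\tau\in\R^3\}.$$
Thus $N^+(p)$ consists of the twists with velocity zero at $p$. We call a
subspace of $T$ {\em null} if the non-degenerate quadratic form $Q$ vanishes
on it. Both $N^+(p)$ and $N^-(p)$ are null. We will need the following
classical property of the Klein quadric $Q=0$.

\begin{lemma}\cite[Lecture 22]{Har}\label{lem:klein}
Null subspaces of $T$ have dimension at most three. Those of dimension three
fall into two families, and two of them belong to the same family if and only
if their intersection has odd dimension.
\end{lemma}

In a {\em signed multigraph} $H=(W,E)$, each edge $e$ carries a sign and a
point $p_e\in\R^3$, the points being generic. Let $N_e$ be $N^+(p_e)$ or
$N^-(p_e)$ according to the sign. A {\em motion} is now a family
$X\in T^W$ with $X_u-X_w\in N_e$ for each edge $e=uw$. We define $M(H)$,
$m(H)$, $\F(H)$, $\cP_H$, and the terms locked and separated, as before. When
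all signs are positive and $p_e$ is the position of the pin of $e$, these
motions are the infinitesimal motions of $G_H$, and so
\begin{equation}\label{eq:dof3}
\dof_3(G_H)=m(H)-6.
\end{equation}

For generic $p,p'$, the space $N^+(p)\cap N^+(p')$ is spanned by
$(p-p',\,p'\times p)$. The same holds for $N^-$ with the two components
exchanged. On the other hand $N^+(p)\cap N^-(p')=0$, since the determinant of
$\omega\mapsto\omega-p'\times(p\times\omega)$ is a polynomial in $p,p'$ which
equals $1$ at $p=0$. It follows that the intersection of the spaces $N_e$ over
the edges joining two given vertices has codimension $0$ if there are none,
$3$ if there is one, $5$ if there are exactly two and they have the same sign,
and $6$ otherwise. Let $c(H)$ be the sum of these codimensions over all pairs
of vertices. This agrees with the earlier definition when all signs are
positive. Both Lemma \ref{lem:lower} and (\ref{eq:quotient}) hold for signed
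multigraphs, for the same reasons as before.

\subsection{Motions of separated signed multigraphs}

\begin{lemma}\label{lem:key3}
If $H=(W,E)$ is a separated signed multigraph, then $m(H)=6|W|-c(H)$.
\end{lemma}

\begin{proof}
Let $H$ be a counterexample with $|W|+|E|$ minimum. The argument of Case 1 of
Lemma \ref{lem:key} shows that $H$ is simple: parallel edges must come in a
pair of equal sign, and the role of $h$ is played by $(p-p',\,p'\times p)$, or
by this vector with its components exchanged, whose six coordinates are
linearly independent polynomials in $p,p'$. As in Case 2, $H$ then has a
vertex $v$ with neighbours $u_1,\dots,u_k$, where $k\leq 3$. Let $p_i$ be the
point of $vu_i$, and put $U=M(H-v)$ and $\F=\F(H-v)$. The lemma holds for
$H-v$ and fails for $H$, so Lemma \ref{lem:lower} gives
\begin{equation}\label{eq:excess}
m(H)\geq\dim U+7-3k.
\end{equation}

\begin{claim}\label{claim:count}
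We have $k=3$ and $m(H)=\dim U-2$. Moreover, for each $Y\in U$, the twists
$A(Y)=Y_{u_2}-Y_{u_1}$ and $B(Y)=Y_{u_3}-Y_{u_1}$ are linearly dependent and
satisfy $Q(A(Y))=Q(B(Y))=0$.
\end{claim}

\begin{proof}
Take a basis of $M(H)$ over $\F(H)$, and let $X$ be a linear combination of
its elements whose coefficients are algebraically independent over $\F(H)$.
Since $H$ is separated, the twists $X_w$, $w\in W$, are distinct. Writing
$\td$ for transcendence degree over $\F$, we have
$\td(p_1,\dots,p_k,X)=3k+m(H)$. The condition that the non-zero twist
$X_v-X_{u_i}$ belongs to $N^{\pm}(p_i)$ is a linear system of rank two for
$p_i$ with coefficients in $\F(X)$. Hence $\td(X)\geq 2k+m(H)$.

Let $X'\in U$ be the restriction of $X$ to $W-v$, and let $\delta$ be the
transcendence degree of $X_v$ over $\F(X')$. As $U$ is defined over $\F$, we
obtain from (\ref{eq:excess}) that
\begin{equation}\label{eq:chain}
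\dim U+\delta\ \geq\ \td(X')+\delta\ \geq\ 2k+m(H)\ \geq\ \dim U+7-k.
\end{equation}
In particular $k\geq 1$, since $\delta\leq 6$. Put $Z=X_v-X_{u_1}$ and
$Z_i=X_{u_i}-X_{u_1}$, and let $r\leq 2$ be the dimension of the span of the
$Z_i$. Then $Q(Z)=0$ and $Q(Z-Z_i)-Q(Z)=0$ for all $i$. The latter equations
are linear in $Z$, and confine it to an affine space of dimension
$6-r\geq 4$ defined over $\F(X')$. The form $Q$ does not vanish on this whole
space, for otherwise the parallel linear subspace would be null, contrary to
Lemma \ref{lem:klein}. Thus $\delta\leq 5-r$.

Now (\ref{eq:chain}) gives $r\leq k-2$. So $k\geq 2$, and $r\geq 1$ because
$Z_2\neq 0$. Hence $k=3$, $r=1$, and equality holds throughout
(\ref{eq:chain}), with $\delta=4$. This gives $m(H)=\dim U-2$ and
$\td(X')=\dim U$. We have $Z_3=\mu Z_2$ for some $\mu\neq 0,1$. The polynomial
$Q(Z-xZ_2)$ in $x$ has degree at most two and vanishes at $0,1,\mu$, so
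$Q(Z_2)=Q(Z_3)=0$. This proves the last assertion of the claim for $Y=X'$.
Since $\td(X')=\dim U$, every polynomial over $\F$ which vanishes at $X'$
vanishes on $U$, and the assertion follows for all $Y\in U$.
\end{proof}

\begin{claim}\label{claim:null}
The three spaces $\{Y_{u_i}-Y_{u_j}:Y\in U\}$, $i<j$, are all equal to one
3-dimensional null subspace $D$.
\end{claim}

\begin{proof}
Each $Y$ in $U_0=\ker A\cap\ker B$ extends to a motion of $H$ by putting
$Y_v=Y_{u_1}$. As $H$ is separated, not all motions arise in this way. Hence
$\dim U_0\leq m(H)-1=\dim U-3$, and by symmetry we may assume that $A$ has
rank at least two.

Fix $Y\in U$ with $A(Y)\neq 0$, and write $B(Y)=\lambda A(Y)$. Suppose that
$Y'\in U$ and $A(Y')\notin\R A(Y)$. Then $B(Y')$ is a multiple of $A(Y')$, and
$B(Y+Y')$ is a multiple of $A(Y)+A(Y')$, which forces $B(Y')=\lambda A(Y')$.
These vectors $Y'$ form the complement of a proper subspace of $U$, so
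$B=\lambda A$. We have $\lambda\neq 0,1$ since $H-v$ is separated. Thus all
three spaces equal $D=A(U)$. This space is null by Claim \ref{claim:count},
and $\dim D=\dim U-\dim U_0\geq 3$. Equality holds by Lemma \ref{lem:klein}.
\end{proof}

If $e=u_iu_j$ is an edge of $H$, then $D\subseteq N_e$ and so $D=N_e$. This
can happen for at most one edge, so we may assume that $u_1u_2\notin E$.
Choose new generic points $p,p'$. By Lemma \ref{lem:klein}, $N^+(p)$ and
$N^-(p')$ belong to different families, and hence one of them meets $D$
non-trivially. Add an edge $e=u_1u_2$ with the corresponding sign and point
to $H-v$, and call the resulting simple graph $H'$. Then $u_1$ and $u_2$ are
not locked in $H'$, and
\begin{equation}\label{eq:Hprime}
m(H')=\dim U-3+\dim(D\cap N_e)\geq\dim U-2.
\end{equation}

Let $\cP=\cP_{H'}$. By (\ref{eq:quotient}) and the minimality of $H$, we have
$m(H')=6|\cP|-c(H'/\cP)$. If all parts of $\cP$ are singletons, then this
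equals $\dim U-3$, contradicting (\ref{eq:Hprime}). So some part is not a
singleton, and $m((H-v)/\cP)<\dim U$ because $H-v$ is separated. The ends of
$e$ are distinct vertices of the separated multigraph $H'/\cP$. This pair
therefore contributes $3$ or $5$ to $c(H'/\cP)$, and contributes $0$ or $3$,
respectively, once $e$ is deleted. Lemma \ref{lem:lower} now gives
$$m(H')\leq 6|\cP|-c((H-v)/\cP)-2\leq m((H-v)/\cP)-2<\dim U-2,$$
which again contradicts (\ref{eq:Hprime}).
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:R3}}
Give all edges of $H$ the positive sign. By (\ref{eq:dof3}) and Lemma
\ref{lem:lower}, $\dof_3(G_H)\geq\val_H(\cP)$ for every partition $\cP$. By
(\ref{eq:quotient}) and Lemma \ref{lem:key3}, equality holds for $\cP=\cP_H$.
\qed

\section{Concluding remarks}

Theorems \ref{thm:main} and \ref{thm:R3} show that $r_3(G_H)=r_2^1(G_H)$ for
every body-pin graph, as Whiteley's conjecture predicts. Both proofs depend on
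the fact that a pin lies in only two bodies: this is what makes the pins of a
deleted body generic with respect to the rest of the structure. The method
therefore does not apply directly to arbitrary clique covered graphs, and we
have not reproved the results of \cite{JJV} on the Dress conjecture or on
sufficient connectivity conditions.

\end{document}
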